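\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{A short proof of the stable limit theorem for sums of dependent infinite variance random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartkiewicz, Jakubowski, Mikosch and Wintenberger gave conditions under which the normalized partial sums of a regularly varying stationary sequence have an $\alpha$-stable limit, with parameters determined by the tails of finite sums. We give a short proof of their theorem. The dependence is handled by a one-line formula for increments of characteristic functions, and the tails by an approximation with step functions. One argument covers all $\alpha\in(0,2)$, and no limit theorem for independent summands is used. The proof also shows that one of the original hypotheses follows from the others.
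\end{abstract}

\section{Introduction}

Let $(X_t)$ be a strictly stationary sequence with generic element $X$, and write $S_0=0$ and $S_n=X_1+\cdots+X_n$. For independent summands it is classical that regularly varying, balanced tails of index $\alpha\in(0,2)$ lead to an $\alpha$-stable limit for $S_n$; see Feller \cite{F}. The parameters of that limit come from the two tails of $X$. Under dependence large values may arrive in clusters, and the marginal tails no longer determine the limit.

Two methods have been developed for this situation. Davis and Hsing \cite{DH} prove convergence of point processes and then add up the points. Jakubowski \cite{J93,J97} works directly with block sums and identifies the limit through the tails of $S_d$ for fixed $d$. Bartkiewicz, Jakubowski, Mikosch and Wintenberger \cite{BJMW} turned the second method into a general theorem with explicit parameters. Book treatments of the subject are \cite{KS,MW24}.

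The proof in \cite{BJMW} has four parts. It passes to an infinitesimal triangular array and expands a logarithm. It subtracts two telescoping sums, one built from backward partial sums, and factorizes the four-term summands that result. It applies the domain of attraction theorem to independent copies of each $S_d$, and uses a second theorem from \cite{F} to return from convergence in distribution to characteristic exponents. Finally, it treats $\alpha=1$ separately. The recent proof of Matsui, Mikosch and Wintenberger \cite{MMW}, for $\alpha\neq1$ and jointly with maxima, follows the same scheme.

We keep the underlying idea, which is to compare a long block with the difference between two short ones, and reach the conclusion with much less. The function $j\mapsto n(\E\,\ex^{ixS_j/a_n}-1)$ is almost linear, as one formula for its increments shows. Its slope can therefore be read off at a fixed large $j$, where only the tails of one random variable matter. Apart from L\'evy's continuity theorem, we quote only basic facts on regular variation and the definite integrals behind the stable exponent.

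Section~\ref{sec:cond} collects the conditions. The theorem and its proof are in Section~\ref{sec:main}, followed by a comparison with earlier arguments and a discussion of the hypotheses. Section~\ref{sec:ex} treats finitely dependent sequences.

\section{The conditions of the $\alpha$-stable limit theorem}\label{sec:cond}

All conditions in this section are those of \cite{BJMW}. References to that paper use the numbering of its arXiv version.

\subsection{Regular variation condition}

Choose $a_n>0$ with $n\,\P(|X|>a_n)\to1$.

\medskip\noindent
\emph{Condition} {\bf(RV)}. There is $\alpha\in(0,2)$ such that, for each $d\ge1$, the measures $n\,\P(a_n^{-1}(X_1,\dots,X_d)\in\cdot)$ converge vaguely on $\overline\R^d\setminus\{0\}$ to a non-null Radon measure $\mu_d$ with $\mu_d(yA)=y^{-\alpha}\mu_d(A)$, $y>0$.

\medskip
By homogeneity, $\mu_d$ charges neither the points at infinity nor the hyperplanes $\{x_1+\cdots+x_d=y\}$, $y\ne0$. Hence
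\begin{equation}\label{tails}
n\,\P(\pm S_d>y\,a_n)\to b_\pm(d)\,y^{-\alpha},\qquad y>0,
\end{equation}
where $b_\pm(d)=\mu_d\{\pm(x_1+\cdots+x_d)>1\}\in[0,\infty)$. We put $b_\pm(0)=0$. Only \eqref{tails} will be used.

For $d=1$, relation \eqref{tails} expresses that $T(u)=\P(|X|>u)$ is regularly varying with index $-\alpha$, and $a_n\to\infty$; see \cite[Theorem 3.6]{R}. Karamata's theorem \cite[Theorem 1.5.11]{BGT} then states that, for $0<\gamma<\alpha<\beta$ and $a\to\infty$,
\begin{equation}\label{kar}
\int_0^a u^{\beta-1}T(u)\,du\sim\frac{a^\beta\,T(a)}{\beta-\alpha},\qquad
\int_a^\infty u^{\gamma-1}T(u)\,du\sim\frac{a^\gamma\,T(a)}{\alpha-\gamma}.
\end{equation}

\subsection{Mixing condition}

Write $\varphi_{nj}(x)=\E\,\ex^{ixS_j/a_n}$.

\medskip\noindent
\emph{Condition} {\bf(MX)}. There are integers $m=m_n\to\infty$ with $k_n=[n/m]\to\infty$ and
\[
\varphi_{nn}(x)-\varphi_{nm}(x)^{k_n}\to0,\qquad x\in\R.
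\]
(The requirement $k_n\to\infty$ is misprinted as $k_n\to0$ in \cite{BJMW}.)

\subsection{Anti-clustering condition}

Let $\overline y=(y\wedge2)\vee(-2)$, so that $|\ex^{iy}-1|\le|\overline y|$. With $m$ as in {\bf(MX)}, set
\[
A_n(d,x)=\frac nm\sum_{j=d+1}^m\E\Big|\overline{x a_n^{-1}X_1}\;\;\overline{x a_n^{-1}(S_j-S_d)}\Big|.
\]
\emph{Condition} {\bf(AC)}. For each $x\in\R$, $\lim_{d\to\infty}\limsup_{n\to\infty}A_n(d,x)=0$.

\subsection{Centering condition}

The assumption in \cite{BJMW} is $\E X=0$ if $\alpha>1$, and
\begin{equation}\tag{\bf CT}
\lim_{d\to\infty}\limsup_{n\to\infty}n\,|\E\sin(S_d/a_n)|=0
\end{equation}
if $\alpha=1$. Let $\tau(y)$ be $0$, $\sin y$ or $y$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. In every case the assumption then reads
\begin{equation}\label{cent}
\lim_{d\to\infty}\limsup_{n\to\infty}n\,|\E\,\tau(S_d/a_n)|=0.
\end{equation}

\section{Main result}\label{sec:main}

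For $x\ne0$ and real $u,v$, define
\[
\chi_\alpha(x,u,v)=\frac{\Gamma(2-\alpha)}{1-\alpha}\Big((u+v)\cos\frac{\pi\alpha}2-i\,\sign(x)\,(u-v)\sin\frac{\pi\alpha}2\Big)
\]
if $\alpha\ne1$, and
\[
\chi_1(x,u,v)=\frac\pi2\,(u+v)+i\,\sign(x)\,(u-v)\log|x|.
\]
These expressions are linear in $(u,v)$. They come from the classical integral
\begin{equation}\label{int}
\int_0^\infty\big(\ex^{ixy}-1-ix\,\tau(y)\big)\,\alpha y^{-\alpha-1}\,dy=-|x|^\alpha\chi_\alpha(x,1,0).
\end{equation}
For $\alpha\neq1$ its value is $\alpha\Gamma(-\alpha)|x|^\alpha\ex^{-i\,\sign(x)\pi\alpha/2}$; see \cite[Lemma 14.11]{S}. For $\alpha=1$ the real part is Dirichlet's integral, equal to $-\pi|x|/2$, and the imaginary part is Frullani's integral for $\sin y/y$, equal to $-x\log|x|$.

\begin{theorem}\label{thm}
Let $(X_t)$ be a strictly stationary sequence with the following properties.
\begin{enumerate}
\item It satisfies {\bf(RV)} with index $\alpha\in(0,2)$.
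\item It satisfies {\bf(MX)} and {\bf(AC)} with the same $(m_n)$.
\item If $\alpha>1$ then $\E X=0$, and if $\alpha=1$ then {\bf(CT)} holds.
\end{enumerate}
Then the finite limits
\begin{equation}\tag{\bf TB}
c_\pm=\lim_{d\to\infty}\big(b_\pm(d)-b_\pm(d-1)\big)
\end{equation}
exist and are non-negative. Moreover, $a_n^{-1}S_n$ converges in distribution to the $\alpha$-stable law, possibly degenerate at zero, with characteristic function
\[
\psi_\alpha(x)=\exp\big(-|x|^\alpha\chi_\alpha(x,c_+,c_-)\big),\qquad x\ne0.
\]
\end{theorem}

This is Theorem 3.1 of \cite{BJMW}, except that {\bf(TB)} is a hypothesis there and a conclusion here.

\subsection{Proof of Theorem~\ref{thm}}

Fix $x\ne0$ and put
\[
g_n(j)=n\,(\varphi_{nj}(x)-1),\qquad \Delta_n(j)=g_n(j)-g_n(j-1).
\]
With $\xi_t=\ex^{ixX_t/a_n}$, stationarity gives $\varphi_{n,j-1}(x)=\E[\xi_2\cdots\xi_j]$, and so
\begin{equation}\label{key}
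\Delta_n(j)=n\,\E\big[(\xi_1-1)\,\xi_2\cdots\xi_j\big].
\end{equation}
Since $|\xi_t|=1$, it follows for $j>d\ge1$ that
\begin{equation}\label{incr}
|\Delta_n(j)-\Delta_n(d)|\le n\,\E\big|(\xi_1-1)(\xi_{d+1}\cdots\xi_j-1)\big|.
\end{equation}
Sum over $j=d+1,\dots,m$, divide by $m$ and use $|\ex^{iy}-1|\le|\overline y|$. This gives
\begin{equation}\label{slope}
\Big|\frac{g_n(m)}m-\Delta_n(d)\Big|\le\frac{|g_n(d)-d\,\Delta_n(d)|}m+A_n(d,x).
\end{equation}

For fixed $d$ the behavior of $g_n(d)$ is a question about a single random variable. The answer is the following lemma, which we prove below.

\begin{lemma}\label{lem}
Let $\lambda(d)=-|x|^\alpha\chi_\alpha(x,b_+(d),b_-(d))$. Under {\bf(RV)}, for each $d\ge1$,
\[
g_n(d)-ix\,n\,\E\,\tau(S_d/a_n)\to\lambda(d),\qquad n\to\infty.
\]
\end{lemma}

The lemma and \eqref{cent} give $\lim_d\limsup_n|g_n(d)-\lambda(d)|=0$. In particular, for each large $d$ both $g_n(d)$ and $g_n(d-1)$ are bounded in $n$, so the first term on the right of \eqref{slope} tends to zero. By {\bf(AC)},
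\begin{equation}\label{double}
\lim_{d\to\infty}\limsup_{n\to\infty}\Big|\frac{g_n(m)}m-\big(\lambda(d)-\lambda(d-1)\big)\Big|=0.
\end{equation}
One of the two sequences in \eqref{double} depends only on $n$ and the other only on $d$. By the triangle inequality the second is a Cauchy sequence, and both converge to the same limit $z$.

The real-linear map $(u,v)\mapsto\chi_\alpha(2,u,v)$ is a bijection from $\R^2$ to $\mathbb C$, so the choice $x=2$ proves that $c_\pm$ exist. Taking Ces\`aro means, $c_\pm=\lim_d b_\pm(d)/d\ge0$. For every $x\neq0$, linearity gives $z=-|x|^\alpha\chi_\alpha(x,c_+,c_-)$.

Finally, $mk_n/n\to1$, so $k_n(\varphi_{nm}(x)-1)\to z$ and $\varphi_{nm}(x)^{k_n}\to\ex^z=\psi_\alpha(x)$. Condition {\bf(MX)} and the continuity theorem complete the proof.\qed

\begin{proof}[Proof of Lemma~\ref{lem}]
Let $f(y)=\ex^{ixy}-1-ix\,\tau(y)$. Let $\nu$ be the measure on $\R\setminus\{0\}$ with density $b_\pm(d)\,\alpha|y|^{-\alpha-1}$ for $\pm y>0$. By \eqref{int} and its complex conjugate, $\lambda(d)=\int f\,d\nu$. So we must show that
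\begin{equation}\label{goal}
n\,\E f(S_d/a_n)\to\int f\,d\nu.
\end{equation}
By \eqref{tails}, this holds if $f$ is replaced by a step function, meaning a finite linear combination of indicators of half-lines $(y,\infty)$ and $(-\infty,-y)$ with $y>0$.

Near zero, $f$ is $O(|y|)$ if $\alpha<1$ and $O(y^2)$ otherwise. At infinity, $f$ is bounded if $\alpha\le1$ and $O(|y|)$ otherwise. Hence, for $0<\gamma<\alpha<\beta$ close enough to $\alpha$, the weight $w(y)=|y|^\gamma\wedge|y|^\beta$ satisfies $f/w\to0$ at zero and at infinity. Given $\varepsilon>0$, there is therefore a step function $h$ with $|f-h|\le\varepsilon w$ on $\R$. Indeed, take $h=0$ for small and for large $|y|$, and use uniform continuity of $f$ in between. Thus
\[
\limsup_{n\to\infty}\Big|n\,\E f(S_d/a_n)-\int f\,d\nu\Big|\le\varepsilon\Big(\int w\,d\nu+\limsup_{n\to\infty}n\,\E\,w(S_d/a_n)\Big).
\]
The integral on the right is finite because $\gamma<\alpha<\beta$. So is the upper limit, because $|S_d|\le d\max_{t\le d}|X_t|$ implies $w(S_d/a_n)\le d^\beta\sum_{t=1}^d w(X_t/a_n)$, and by \eqref{kar},
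\[
\E\,w(X/a_n)=\frac{\beta}{a_n^{\beta}}\int_0^{a_n}u^{\beta-1}T(u)\,du+\frac{\gamma}{a_n^{\gamma}}\int_{a_n}^\infty u^{\gamma-1}T(u)\,du=O(1/n).
\]
Letting $\varepsilon\to0$ proves \eqref{goal}.
\end{proof}

\begin{remark}
The comparison of $g_n(m)/m$ with $\Delta_n(d)$ is due to \cite[Lemma 3.4]{BJMW} and goes back to Jakubowski \cite{J97}. The error bound $A_n(d,x)$ and the Ces\`aro argument for $c_\pm\ge0$ are also from \cite{BJMW}. Balan and Louhichi \cite[Theorem 2.6]{BL} prove an analog for Laplace functionals. They interpret it as saying that increments behave like their average, although their proof also subtracts two telescoping sums. Formula \eqref{key} turns that interpretation into the proof.

Lemma~\ref{lem} is classical in substance. Direct routes from tails to characteristic functions were developed by Pitman \cite{P} and by Geluk and de Haan \cite{GH}, and the approximation used above is a standard device.

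The contribution here is the economy of the argument. Lines \eqref{key}--\eqref{slope} replace the two telescoping sums and their factorization. The triangular array, the logarithmic expansion, both limit theorems quoted from \cite{F} and the separate step for $\alpha=1$ are no longer needed, and neither is the assumption {\bf(TB)}. This comparison refers to \cite{BJMW,BL,MMW}; we have not compared the argument in detail with the books \cite{KS,MW24}.
\end{remark}

\subsection{Comments on the conditions of Theorem~\ref{thm}}

The proof is complete at this point. The rest of the paper records some by-products.

\subsubsection{Conditions {\bf(RV)} and {\bf(TB)}}

Joint regular variation may be replaced by the one-dimensional relations \eqref{tails}. We also never needed $b_+(d)+b_-(d)>0$. This inequality is asserted in \cite[Remark 2.1]{BJMW}, but it does not follow from {\bf(RV)} alone: if $Y$ is symmetric and regularly varying, then $X_t=(-1)^tY$ satisfies {\bf(RV)} and $S_2=0$.

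The limits in {\bf(TB)} were already known to exist under other assumptions. Examples are a drift condition for Markov chains \cite[Theorem 3.2]{MW14} and, for $\alpha\ne1$, a stronger anti-clustering condition \cite{MMW}.

\subsubsection{Condition {\bf(CT)}}

Condition {\bf(CT)} can be dropped at the price of an explicit centering. Centered $1$-stable limits were obtained by point process methods, under different hypotheses, in \cite{DH,BPS}.

\begin{proposition}
Assume {\bf(RV)} with $\alpha=1$, {\bf(MX)} and {\bf(AC)}, and let $s_n=k_n\,\E\sin(S_m/a_n)$. Then $c_\pm\ge0$ exist, and $a_n^{-1}S_n-s_n$ converges in distribution to the law with characteristic function $\psi_1$.
\end{proposition}

\begin{proof}
Put $G_n(j)=g_n(j)-ix\,n\,\E\sin(S_j/a_n)$, and note that $n\,\E\sin(S_j/a_n)$ is the imaginary part of $g_n(j)$ at $x=1$. Summing \eqref{incr} at $x$ and at $1$ shows that $G_n$ satisfies \eqref{slope} with error term $A_n(d,x)+|x|A_n(d,1)$. Lemma~\ref{lem} gives $G_n(d)\to\lambda(d)$, so \eqref{double} holds for $G_n$. As before, $c_\pm\ge0$ exist, and $u_n=\varphi_{nm}(x)-1$ satisfies
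\[
k_nu_n=ix\,s_n+z+o(1),\qquad z=-|x|\,\chi_1(x,c_+,c_-).
\]
From $|1+u_n|\le1$ we get $|u_n|^2\le-2\operatorname{Re}u_n$, and therefore
\[
x^2\limsup_{n\to\infty}s_n^2/k_n=\limsup_{n\to\infty}k_n|u_n|^2\le\pi(c_++c_-)|x|.
\]
Letting $x\to\infty$ shows that $s_n^2/k_n\to0$, so $k_n|u_n|^2\to0$ for every $x$. Since $|(1+u_n)^{k_n}-\ex^{k_nu_n}|\le k_n|u_n|^2/2$, condition {\bf(MX)} yields $\ex^{-ixs_n}\varphi_{nn}(x)\to\ex^z$.
\end{proof}

\section{Example: $m_0$-dependent sequences}\label{sec:ex}

Suppose that $(X_t)_{t\le0}$ and $(X_t)_{t>m_0}$ are independent for some $m_0\ge0$. Assume {\bf(RV)} with $\alpha\ne1$, and $\E X=0$ if $\alpha>1$. We recover the formula of \cite[Section 4.1]{BJMW} for this case.

Let $e_n=\E|\overline{xX/a_n}|$. For $\gamma\in(\alpha/2,\alpha)$ with $\gamma\le1$ we have $e_n\le2\,\E|xX/a_n|^\gamma$. Since $(a_n)$ is regularly varying with index $1/\alpha$, it follows that $e_n=o(n^{-1/2-\kappa})$ for some $\kappa\in(0,1/2)$ that does not depend on $x$. Take $m=[n^\kappa]$.

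For $m_0<d<j\le m$, independence and the subadditivity of $|\overline y|$ bound both $A_n(d,x)$ and the right-hand side of \eqref{incr} by $nm\,e_n^2\to0$. Thus {\bf(AC)} holds. By Lemma~\ref{lem}, $\lambda(d)-\lambda(d-1)$ is constant for $d>m_0$, and $\Delta_n(j)$ is bounded uniformly in $n$ and $m_0<j\le m$.

To check {\bf(MX)}, delete from $S_n$ the incomplete last block and the last $m_0$ terms of each full block. After division by $a_n$ both deleted parts tend to zero in probability, because $m\,e_n\to0$ and $\varphi_{nm_0}(x)^{k_n}\to1$. What remains is a sum of $k_n$ independent copies of $S_{m-m_0}$, and
\[
\big|\varphi_{nm}(x)^{k_n}-\varphi_{n,m-m_0}(x)^{k_n}\big|\le\frac1m\sum_{j=m-m_0+1}^m|\Delta_n(j)|\to0.
\]
Theorem~\ref{thm} therefore applies, with
\[
c_\pm=b_\pm(m_0+1)-b_\pm(m_0).
\]
For $m_0=0$ this is the classical limit theorem for independent summands.

\begin{thebibliography}{99}\small

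\bibitem{BL} Balan, R.M. and Louhichi, S. (2009) Convergence of point processes with weakly dependent points. \emph{J. Theoret. Probab.} 22, 955--982. arXiv:0805.4128.

\bibitem{BJMW} Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011) Stable limits for sums of dependent infinite variance random variables. \emph{Probab. Theory Related Fields} 150, 337--372. arXiv:0906.2717.

\bibitem{BPS} Basrak, B., Planini\'c, H. and Soulier, P. (2018) An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} 172, 869--914.

\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987) \emph{Regular Variation.} Cambridge University Press.

\bibitem{DH} Davis, R.A. and Hsing, T. (1995) Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23, 879--917.

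\bibitem{F} Feller, W. (1971) \emph{An Introduction to Probability Theory and Its Applications, Vol. II.} 2nd edition. Wiley.

\bibitem{GH} Geluk, J.L. and de Haan, L. (2000) Stable probability distributions and their domains of attraction: a direct approach. \emph{Probab. Math. Statist.} 20, 169--188.

\bibitem{J93} Jakubowski, A. (1993) Minimal conditions in $p$-stable limit theorems. \emph{Stochastic Process. Appl.} 44, 291--327.

\bibitem{J97} Jakubowski, A. (1997) Minimal conditions in $p$-stable limit theorems II. \emph{Stochastic Process. Appl.} 68, 1--20.

\bibitem{KS} Kulik, R. and Soulier, P. (2020) \emph{Heavy-Tailed Time Series.} Springer.

\bibitem{MMW} Matsui, M., Mikosch, T. and Wintenberger, O. (2023) Self-normalized partial sums of heavy-tailed time series. arXiv:2303.17221.

\bibitem{MW14} Mikosch, T. and Wintenberger, O. (2014) The cluster index of regularly varying sequences with applications to limit theory for functions of multivariate Markov chains. \emph{Probab. Theory Related Fields} 159, 157--196. arXiv:1304.0175.

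\bibitem{MW24} Mikosch, T. and Wintenberger, O. (2024) \emph{Extreme Value Theory for Time Series.} Springer.

\bibitem{P} Pitman, E.J.G. (1968) On the behaviour of the characteristic function of a probability distribution in the neighbourhood of the origin. \emph{J. Austral. Math. Soc.} 8, 423--443.

\bibitem{R} Resnick, S.I. (2007) \emph{Heavy-Tail Phenomena.} Springer.

\bibitem{S} Sato, K. (1999) \emph{L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press.

\end{thebibliography}

\end{document}
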